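\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\bA}{\mathbf A}

\title[The maximal operator on groups of exponential growth]{Endpoint estimates for the Hardy--Littlewood maximal operator\\ on groups of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the centered Hardy--Littlewood maximal operator of a countable group with a length function. Under exponential growth and rapid decay, we prove that it is of weak type $L\log\log L$ and that this is best possible. The operator is of weak type $(1,1)$ if, in addition, the geodesics of a word metric are described by a finite automaton. Our weak type $(1,1)$ theorem covers all finitely generated Coxeter groups and right-angled Artin groups, and the braid groups with their Garside generators.
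\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the behavior near $L^1$ of ball averages on a countable group $\Gamma$ with counting measure. Let $\ell:\Gamma\to[0,\infty)$ be a length function. This means that $\ell(\id)=0$, $\ell(g^{-1})=\ell(g)$, $\ell(gg')\le\ell(g)+\ell(g')$, and that the balls $B_r=\{g:\ell(g)\le r\}$ are finite. We write $d(x,y)=\ell(x^{-1}y)$ and $V(r)=\#B_r$. The centered maximal operator is
\[
Mf(x)=\sup_{r\ge0}\frac1{V(r)}\sum_{g\in B_r}|f(xg)|,\qquad x\in\Gamma .
\]
Two hypotheses will be considered:
\begin{enumerate}
\item[(h1)] $V(r)\ge c\,e^{cr}$ for some $c>0$ and all $r\ge0$;
\item[(h2)] there are $a,C\ge1$ such that for all finite $E,F\subset\Gamma$ and $r\ge0$
\[
\#\{(x,y)\in E\times F:\ d(x,y)\le r\}\le C(1+r)^a\big(\#E\;\#F\;V(r)\big)^{1/2}.
\]
\end{enumerate}
The second is a weak form of the property of rapid decay \cite{J}. That property says that convolution with any function $\phi$ supported in $B_r$ has $L^2$ operator norm at most $C(1+r)^a\|\phi\|_2$.

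For a nondecreasing function $\varphi:[0,\infty)\to[1,\infty)$, we ask whether
\begin{equation}\label{weak}
\#\{x: Mf(x)>\lambda\}\le C\sum_{x\in\Gamma}\frac{|f(x)|}\lambda\,\varphi\Big(\frac{|f(x)|}\lambda\Big),\qquad\lambda>0,
\end{equation}
with $C$ independent of $f$ and $\lambda$. The case $\varphi=1$ is the weak type $(1,1)$. We set $\varphi_1(t)=\log(e+t)$ and $\varphi_{s+1}=\varphi_1\circ\varphi_s$.

\medskip

Exponential growth rules out the usual covering argument, and we recall the results closest to ours. The weak type $(1,1)$ was proved by Str\"omberg \cite{Str} for noncompact symmetric spaces and by Anker, Damek and Yacoub \cite{ADY} for harmonic $AN$ groups. For homogeneous trees and free groups, different proofs are given in \cite{RT,CMS,NT}. Gromov hyperbolic spaces are treated in \cite{ChMS}. In the other direction, Fujiwara \cite{F} has recently found solvable groups for which the weak type $(1,1)$ fails.

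The most general positive result that we know for discrete groups is due to Fujiwara and Nevo \cite{FN}. They assume that spherical shells of a fixed width have cardinality comparable to $r^\nu q^r$ with $q>1$, and that the shells satisfy an inequality like (h2). These assumptions imply (h1) and (h2). Their conclusion is a weak type estimate on $L(\log L)^\kappa$, with $\kappa$ depending on the parameters. It applies to lattices in semisimple Lie groups and, for suitable word metrics, to right-angled Artin groups, Coxeter groups and braid groups. They reach $\kappa=0$ for hyperbolic groups. This leaves the problem of whether the logarithmic loss is needed, in their general theorem and for these families of groups.

\medskip

Our first result finds the exact loss in the general case.

\begin{theorem}\label{thm:sharp}
The estimate \eqref{weak} holds for every pair $(\Gamma,\ell)$ satisfying {\rm(h1)} and {\rm(h2)} if and only if
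\[
\liminf_{t\to\infty}\ \frac{\varphi(t)}{\log\log t}>0 .
\]
The necessity is shown by a single length function on $\mathbb F_2\times\Z^3$, which has the property of rapid decay and for which $V(r)$ is comparable to $3^r$.
\end{theorem}

In particular, the assumptions of \cite{FN} give the weak type $L\log\log L$ but not the weak type $(1,1)$. The positive part needs no precise information about growth, so it applies to every word metric on a group with rapid decay and exponential growth.

The loss disappears when the geodesics are described by a \emph{geodesic automaton}, defined in Section \ref{s:prel}. Such an automaton exists if some regular language contains exactly one word for each group element, and this word is geodesic. It also exists if the generating set has the falsification by fellow traveller property of \cite{NS}.

\begin{theorem}\label{thm:aut}
Let $\ell$ be a word length on $\Gamma$ admitting a geodesic automaton. Assume either that {\rm(h2)} holds, or that $\Gamma$ has no finitely generated amenable subgroup of exponential growth. Then $M$ is of weak type $(1,1)$.
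\end{theorem}

\begin{corollary}\label{cor}
The operator $M$ is of weak type $(1,1)$ on
\begin{enumerate}
\item[(i)] finitely generated Coxeter groups and right-angled Artin groups, with the standard generators;
\item[(ii)] Artin groups of spherical type, in particular braid groups, generated by the simple elements and their inverses;
\item[(iii)] Artin groups of large type, with the standard generators.
\end{enumerate}
\end{corollary}

For other word metrics we have a partial result. It shows that an example as strong as that in Theorem \ref{thm:sharp}, with the same growth, cannot be a word metric.

\begin{theorem}\label{thm:pure}
Let $\ell$ be a word length satisfying {\rm(h2)}, and assume that $V(r)$ is comparable to $q^r$ for some $q>1$. Then \eqref{weak} holds with $\varphi=\varphi_s$, for every $s\ge1$.
\end{theorem}

We do not know whether the weak type $(1,1)$ holds for every word metric on every group with rapid decay.

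\medskip

One step in the proof of Theorem \ref{thm:aut} resembles an argument in the work of Casarino, Ciatti and Sj\"ogren on Gaussian Riesz transforms \cite[Section 7]{CCS}; see also \cite{CCS2}. They fill the space with the trajectories of a flow along which the measure varies exponentially. Each trajectory is charged only at the point where it first enters the level set, and one then integrates in the transversal variables. Our trajectories are the infinite paths in a component of the automaton. The transversal variable is the part of a word read before that component is reached. To control what happens after the first entrance, we discard half of the level set, so that the rest is sparse.

Some ingredients have earlier sources. In probabilistic terms, the first entrance argument is the maximum principle for a Green function, and Green functions were used for this problem on trees in \cite{RT}. The counting in Section \ref{s:prel} is standard; see for instance \cite{CF}. Section \ref{s:gap} contains a simple case of Kesten's criterion for group extensions of Markov chains, for which see \cite{Sta}. The estimates of the two outer ranges in Section \ref{s:general} follow Naor and Tao \cite{NT}, as does \cite{FN}. Leaving a short middle range to a trivial $L^1$ bound is a known way to obtain $L\log\log L$ estimates; compare \cite{STW}.

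\medskip

The paper is organized as follows. Section \ref{s:prel} introduces geodesic automata, and Section \ref{s:gap} gives an $L^2$ estimate. In Section \ref{s:red}, Theorem \ref{thm:aut} is reduced to a bound for sparse sets, which is proved in Section \ref{s:aut}. The sufficiency part of Theorem \ref{thm:sharp} is obtained in Section \ref{s:general}, and Theorem \ref{thm:pure} in Section \ref{s:pure}. The counterexample is constructed in Section \ref{s:counter}.

Constants $c>0$ and $C<\infty$ may change from line to line. They depend only on $\Gamma$, $\ell$, the automaton, $\varphi$ and $s$. We write $X\lesssim Y$ or $Y\gtrsim X$ for $X\le CY$, and $X\simeq Y$ when both $X\lesssim Y$ and $Y\lesssim X$. The set $\N$ includes $0$.

\section{Notation and preliminaries}\label{s:prel}

In Sections \ref{s:prel}--\ref{s:aut}, $\ell$ is the word length defined by a finite symmetric generating set $S$.

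Consider a finite directed graph whose vertices are called states. One state $i_0$ is initial, and some states are accepting. Each edge $\sigma$ has a label $\bar\sigma\in S$ and a weight $\omega(\sigma)>0$. For a directed path $w$, possibly empty, we let $|w|$ be its length, $\bar w\in\Gamma$ the product of its labels and $\omega(w)$ the product of its weights. A path is \emph{accepted} if it leads from $i_0$ to an accepting state. The graph is a \emph{geodesic automaton} if $\ell(\bar w)=|w|$ for every accepted path, and
\begin{equation}\label{sum1}
\sum_{w\text{ accepted},\ \bar w=g}\omega(w)=1,\qquad g\in\Gamma .
\end{equation}

A regular language of unique geodesic representatives gives such an automaton, with all weights equal to $1$. Under the falsification by fellow traveller property, \cite[Section 4]{NS} provides a deterministic automaton accepting all geodesic words, in which the state reached by $w$ determines the number of neighbors of $\bar w$ that are closer to $\id$. If the edges entering a state are weighted by the reciprocal of this number, \eqref{sum1} follows by induction on $\ell(g)$.

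We delete the states that lie on no accepted path. Any path can then be completed to an accepted one, by a prefix and a suffix depending only on its end states. Hence
\begin{equation}\label{allpaths}
\ell(\bar w)=|w|\ \text{ for all paths }w,\qquad
\sum_{w:\ \bar w=g}\omega(w)\lesssim1\ \text{ for all }g\in\Gamma .
\end{equation}

Let $A_{ij}$ be the total weight of the edges from $i$ to $j$, and let $q$ be the spectral radius of the matrix $A$. If $q\le1$, then \eqref{sum1} shows that $\Gamma$ has polynomial growth. In that case $V$ is doubling by the theorems of Gromov and Bass--Guivarc'h, and Theorem \ref{thm:aut} follows from Vitali's lemma. We thus assume $q>1$ and set
\[
\mu(w)=\omega(w)\,q^{-|w|}.
\]
This quantity is multiplicative under concatenation.

The matrix $A$ is block triangular, with one diagonal block $A_\cC$ for each strongly connected component $\cC$. We call $\cC$ \emph{dominant} if $A_\cC$ has spectral radius $q$. By the Perron--Frobenius theorem \cite{Sen}, there is then a positive vector $\psi$ with $A_\cC\psi=q\psi$. For $i\in\cC$, it defines a probability measure on the infinite paths in $\cC$ that start at $i$. If $v$ is a path in $\cC$ from $i$ to $j$, the infinite paths beginning with $v$ have measure
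\begin{equation}\label{parry}
\mu(v)\,\psi_j/\psi_i\simeq\mu(v).
\end{equation}
In particular, the sum of $\mu(v)$ over the paths in $\cC$ of any given length is bounded. Moreover, if $p$ is a large common multiple of the periods of the dominant components, then
\begin{equation}\label{loops}
(A^{pn})_{ii}\gtrsim q^{pn},\qquad n\in\N,
\end{equation}
for every state $i$ in a dominant component.

A path is called \emph{transient} if none of its edges lies within a dominant component. Removing those edges leaves a matrix of spectral radius less than $q$, so
\begin{equation}\label{transient}
\sum_{u\text{ transient}}\mu(u)\,(1+|u|)^k<\infty,\qquad k\in\N .
\end{equation}
A path never returns to a component that it has left. It can therefore be written uniquely as
\begin{equation}\label{decomp}
w=u_0v_1u_1\cdots v_ku_k,
\end{equation}
where the $u_j$ are transient and the $v_j$ are nonempty paths in distinct dominant components. We call $k$ the \emph{rank} of $w$, and denote the largest rank by $m\ge1$.

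\begin{lemma}\label{count}
For $0\le k\le m$ and $r\ge0$,
\begin{enumerate}
\item[(i)] the sum of $\mu(w)$ over all paths of rank at most $k$ and length at most $r$ is $\lesssim(1+r)^k$;
\item[(ii)] $V(r)\simeq(1+r)^{m-1}q^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{decomp}, the sum over each $u_j$ is bounded by \eqref{transient}, and that over each $v_j$ is $\lesssim1+r$. This gives (i). If $|w|=n$ is prescribed, the length of $v_k$ is determined by the other pieces, so $\sum_{|w|=n}\mu(w)\lesssim(1+n)^{m-1}$. Together with \eqref{sum1}, this proves the upper bound in (ii).

For the lower bound, fix an accepted path of rank $m$ and mark a state on it in each of its dominant components. At the marked states, insert loops of lengths $pn_1,\dots,pn_m$ with $n_1+\dots+n_m=n$. Different choices produce different accepted paths, of length at most $pn+C$. By \eqref{loops}, their total weight is $\gtrsim(1+n)^{m-1}q^{pn}$, and \eqref{sum1} applies again.
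\end{proof}

\section{On the $L^2$ norms of spherical sums}\label{s:gap}

Only in this section do we use the alternative assumptions in Theorem \ref{thm:aut}.

\begin{proposition}\label{gap}
There exists $\varepsilon\in(0,1)$ such that the operator
\[
Kf(x)=\sum_{y\in\Gamma}q^{-(1-\varepsilon)d(x,y)}f(y)
\]
is bounded on $L^2(\Gamma)$.
\end{proposition}

We first need a lemma.

\begin{lemma}\label{nonamen}
Let $i$ be a state in a dominant component $\cC$. The subgroup $H$ generated by the elements $\bar w$, where $w$ is a loop at $i$, is finitely generated and nonamenable.
\end{lemma}

\begin{proof}
For each $j\in\cC$ choose a path $\tau_j$ from $i$ to $j$, with $\tau_i$ empty. If $\sigma$ is an edge of $\cC$ from $j$ to $k$, then $\bar\tau_j\bar\sigma\bar\tau_k^{-1}\in H$, as one sees by appending a path from $k$ to $i$ to both $\tau_j\sigma$ and $\tau_k$. A loop at $i$ of length $n$ represents a product of $n$ such elements. These finitely many elements thus generate $H$.

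By \eqref{loops} and \eqref{allpaths}, the loops of length $pn$ represent $\gtrsim q^{pn}$ different elements. It follows that $H$ has exponential growth, and that
\begin{equation}\label{Hbig}
\#(H\cap B_{pn})\gtrsim q^{pn}.
\end{equation}
This settles the case where $\Gamma$ has no finitely generated amenable subgroup of exponential growth. Assume instead (h2). If $H$ were amenable, we could let $E=F$ run through a F{\o}lner sequence of $H$ and get $\#(H\cap B_r)\lesssim(1+r)^aV(r)^{1/2}$. This contradicts \eqref{Hbig} and Lemma \ref{count}(ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
Let $R(g)f(x)=f(xg)$, and let $\bA$ be the matrix of operators with entries $\bA_{ij}=\sum\omega(\sigma)R(\bar\sigma)$, summed over the edges from $i$ to $j$. By \eqref{sum1},
\[
\sum_{\ell(g)=n}R(g)=\sum_{j\text{ accepting}}(\bA^n)_{i_0j}.
\]
It is therefore enough to show that $\bA$ has spectral radius less than $q$. Since $\bA$ is block triangular, we can consider each diagonal block $\bA_\cC$ separately. The inequality $\|(\bA_\cC^n)_{ij}\|\le(A_\cC^n)_{ij}$ takes care of the components that are not dominant.

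Let $\cC$ be dominant and $i\in\cC$. By Lemma \ref{nonamen}, we can fix $n\ge1$ so that the loops at $i$ of length at most $n$ generate a nonamenable group. The $(i,i)$ entry of $(I+\bA_\cC)^n$ has the form $\sum_g\phi(g)R(g)$, where $\phi\ge0$ has total mass $((I+A_\cC)^n)_{ii}$. The support of $\phi$ contains $\id$ and generates a nonamenable group. Kesten's theorem \cite{K}, applied to the convolution of $\phi$ with its reflection, shows that the norm of this entry is strictly smaller than the mass of $\phi$.

Let $N$ be the matrix formed by the norms of the entries of $(I+\bA_\cC)^n$. Then $N\le(I+A_\cC)^n$ entrywise, with one strict inequality. As $(I+A_\cC)^n$ is irreducible, the Perron--Frobenius theorem implies that $N$ has spectral radius less than $(1+q)^n$. Consequently, $I+\bA_\cC$ has spectral radius less than $1+q$.

Denote by $\theta$ the spectral radius of $\bA_\cC$. All the kernels involved are nonnegative, so
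\[
\|(I+\bA_\cC)^k\|\ge\max_{0\le l\le k}\binom kl\|\bA_\cC^l\|\ge\frac{(1+\theta)^k}{k+1}.
\]
Taking $k$th roots, we conclude that $\theta<q$.
\end{proof}

\section{Reduction to sparse sets}\label{s:red}

Let $\Lambda=2\|K\|$. A finite set $F\subset\Gamma$ will be called \emph{sparse} if
\begin{equation}\label{sparse}
\sum_{x\in F}q^{-(1-\varepsilon)d(z,x)}\le\Lambda\qquad\text{for all }z\in F .
\end{equation}
For any finite set $E$ we have $\sum_{z\in E}K\one_E(z)\le\|K\|\,\#E$. The points of $E$ where $K\one_E\le\Lambda$ therefore form a sparse set $F$ with $\#F\ge\#E/2$.

Condition \eqref{sparse} describes $F$ as seen from its own points. We need a bound from an arbitrary point.

\begin{proposition}\label{key}
If $F$ is sparse, then
\[
\sum_{x\in F}\frac1{V(d(y,x))}\lesssim1\qquad\text{for all }y\in\Gamma .
\]
\end{proposition}

This implies Theorem \ref{thm:aut}. Indeed, $Mf(x)\le\sum_y|f(y)|/V(d(y,x))$. If $E$ is a finite subset of $\{Mf>\lambda\}$ and $F\subset E$ is chosen as above, then
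\[
\lambda\,\#E\le2\sum_{x\in F}Mf(x)\le2\sum_{y}|f(y)|\sum_{x\in F}\frac1{V(d(y,x))}\lesssim\|f\|_1 .
\]

Two consequences of sparseness will be used in the proof of Proposition \ref{key}.

\begin{lemma}\label{far}
Let $F$ be sparse and nonempty.
\begin{enumerate}
\item[(i)] If $y\in\Gamma$ and $\rho=d(y,F)$, then
\[
\sum_{x\in F,\ d(y,x)\ge\rho/\varepsilon}q^{-d(y,x)}\le\Lambda .
\]
\item[(ii)] If $g\in\Gamma$ and $z\in Fg^{-1}$, then
\[
\sum_{x\in Fg^{-1}}q^{-d(z,x)}\lesssim(1+\ell(g))^m .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $z\in F$ with $d(y,z)=\rho$. When $d(y,x)\ge\rho/\varepsilon$,
\[
(1-\varepsilon)\,d(z,x)\le(1-\varepsilon)\,d(y,x)+\rho\le d(y,x),
\]
and \eqref{sparse} applies.

In (ii) we have $d(zg,xg)\le d(z,x)+2\ell(g)$. If $d(z,x)\ge2\ell(g)/\varepsilon$, this gives $(1-\varepsilon)\,d(zg,xg)\le d(z,x)$. Since $zg$ and $xg$ are in $F$, these $x$ contribute at most $\Lambda$. By Lemma \ref{count}(ii), the remaining $x$ contribute at most
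\[
\sum_{n\le2\ell(g)/\varepsilon}V(n)\,q^{-n}\lesssim(1+\ell(g))^m .\qedhere
\]
\end{proof}

\section{The case of a geodesic automaton}\label{s:aut}

In the next lemma, each trajectory is charged at its first entrance into a set.

\begin{lemma}\label{entrance}
Let $i$ be a state in a dominant component $\cC$, let $y\in\Gamma$, and let $Y\subset\Gamma$ be finite and nonempty. Then
\[
\sum_v\mu(v)\,\one_Y(y\bar v)\lesssim\max_{z\in Y}\sum_{x\in Y}q^{-d(z,x)},
\]
where $v$ runs over all paths in $\cC$ starting at $i$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ consist of those $v$ for which $y\bar v\in Y$, while no proper initial subpath of $v$ has this property. An infinite path begins with at most one element of $\mathcal V$. By \eqref{parry},
\begin{equation}\label{kraft}
\sum_{v'\in\mathcal V}\mu(v')\lesssim1 .
\end{equation}
Every $v$ with $y\bar v\in Y$ can be written $v=v'v''$ with $v'\in\mathcal V$. Fix $v'$, and let $z=y\bar v'$, which is a point of $Y$. For $x\in Y$, \eqref{allpaths} shows that the paths $v''$ with $z\bar v''=x$ have length $d(z,x)$ and bounded total weight. Thus
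\[
\sum_{v''}\mu(v'')\,\one_Y(z\bar v'')\lesssim\sum_{x\in Y}q^{-d(z,x)} .
\]
Multiply by $\mu(v')$ and sum, using \eqref{kraft}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $F$ be nonempty and $\rho=d(y,F)$. Since $V(r)\gtrsim q^r$, Lemma \ref{far}(i) disposes of the points with $d(y,x)\ge\rho/\varepsilon$. All points $x\in F$ satisfy
\[
V(d(y,x))\gtrsim(1+\rho)^{m-1}q^{d(y,x)},
\]
by Lemma \ref{count}(ii). In view of \eqref{sum1}, it remains to prove that
\begin{equation}\label{goal}
\sum_{w\text{ accepted},\ |w|\le\rho/\varepsilon}\mu(w)\,\one_F(y\bar w)\lesssim(1+\rho)^{m-1}.
\end{equation}

The transient paths give a bounded contribution, by \eqref{transient}. Any other path is written $w=uvu'$, where $v=v_k$ and $u'=u_k$ are the last two pieces in \eqref{decomp}. Then $u'$ is transient, and $u$ has rank at most $m-1$. The last state of $u$ determines the first state and the component of $v$.

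Fix $u$ and $u'$. We apply Lemma \ref{entrance} with $y\bar u$ in place of $y$ and $Y=F(\bar u')^{-1}$, and then Lemma \ref{far}(ii). This gives
\[
\sum_v\mu(v)\,\one_F(y\bar u\bar v\bar u')\lesssim(1+|u'|)^m .
\]
The left-hand side of \eqref{goal} is therefore at most a constant times
\[
1+\sum_{\substack{|u|\le\rho/\varepsilon\\ \operatorname{rank}u\le m-1}}\mu(u)\ \sum_{u'\text{ transient}}\mu(u')\,(1+|u'|)^m .
\]
Now \eqref{goal} follows from Lemma \ref{count}(i) and \eqref{transient}. This proves the proposition, and with it Theorem \ref{thm:aut}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Regular languages of unique geodesic representatives are constructed in \cite{BH} for Coxeter groups, in \cite{HM} for right-angled Artin groups, in \cite{Ch} for spherical type and in \cite{HR} for large type.

The groups in (i) have rapid decay \cite{CR}, so they satisfy (h2). The groups in (ii) are linear \cite{CW}, and their solvable subgroups are virtually abelian \cite{Be}. By the Tits alternative, their finitely generated amenable subgroups are virtually abelian. In (iii), every finitely generated subgroup is virtually abelian or contains a nonabelian free group \cite{OP}. Theorem \ref{thm:aut} thus applies in each case.
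\end{proof}

\section{The general case}\label{s:general}

Here $\ell$ is any length function satisfying (h1) and (h2). We prove \eqref{weak} with $\varphi=\varphi_2$. Since $\varphi_2(4t)\lesssim\varphi_2(t)$, we may take $0\le f\in L^1(\Gamma)$ and $\lambda=4$.

Throughout this section, $n$ ranges over those integers for which $2^n\le V(r)<2^{n+1}$ for some $r$. Choose such a radius $r_n$ with $V(r_n)$ maximal. By (h1), $r_n\lesssim1+n$. The operators
\[
T_nf(x)=2^{-n}\sum_{g\in B_{r_n}}f(xg)
\]
have norm at most $2$ on $L^1$ and on $L^\infty$, and $Mf\le\sup_nT_nf$.

For $k\ge1$, let $Y_k=\{2^{k-1}<f\le2^k\}$ and $f_k=f\one_{Y_k}$. Let $f_0=f\one_{\{f\le1\}}$. A pair $(k,n)$ with $k\ge1$ is called \emph{near} if $n\le k$, \emph{critical} if
\[
k<n\le k+8a\log_2(k+1),
\]
and \emph{far} otherwise. Set
\[
G=\sup_n\sum_{k:\ (k,n)\text{ critical}}T_nf_k .
\]

\begin{proposition}\label{outer}
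One has $\#\{Mf>4\}\lesssim\|f\|_1+\#\{G>1\}$.
\end{proposition}

\begin{proof}
The function $T_nf_k$ is supported in a set of at most $2^{n+1}\#Y_k$ points. The union $E'$ of these supports over all near pairs satisfies
\[
\#E'\le\sum_{k\ge1}2^{k+2}\,\#Y_k\le8\|f\|_1 .
\]

Next, let $E_n$ be the finite set where $\sum'T_nf_k>1$. The prime indicates that the sum is over those $k$ for which $(k,n)$ is far. By (h2),
\begin{align*}
\#E_n&\le{\sum}'\,2^{k-n}\,\#\{(x,y)\in E_n\times Y_k:\ d(x,y)\le r_n\}\\
&\lesssim n^a\,(\#E_n)^{1/2}\,{\sum}'\,2^{(k-n)/2}\,\|f_k\|_1^{1/2}.
\end{align*}
The Cauchy--Schwarz inequality then gives
\[
\#E_n\lesssim n^{2a}\,{\sum}'\,2^{(k-n)/2}\,\|f_k\|_1 .
\]
For a far pair, $j=n-k$ satisfies $n\le(k+1)j$ and $2^{-j/4}\le(k+1)^{-2a}$. Hence $n^{2a}2^{-j/2}\le j^{2a}2^{-j/4}$, and so $\sum_n\#E_n\lesssim\|f\|_1$.

Finally, $T_nf_0\le2$. Outside $E'$, $\bigcup_nE_n$ and $\{G>1\}$, we thus have $T_nf\le4$ for all $n$.
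\end{proof}

For each $k$, at most $8a\log_2(k+1)$ pairs are critical. Therefore
\[
\#\{G>1\}\le\|G\|_1\lesssim\sum_{k\ge1}\log_2(k+1)\,\|f_k\|_1\lesssim\sum_xf(x)\,\varphi_2(f(x)).
\]
This proves the sufficiency part of Theorem \ref{thm:sharp}.

\section{The case of purely exponential growth}\label{s:pure}

We now prove Theorem \ref{thm:pure}, by improving the last estimate for $G$. If $(k,n)$ is critical and $y\in Y_k$, then $r_n\lesssim k\lesssim\varphi_1(f(y))$. Also, $2^{-n}\lesssim q^{-d(x,y)}$ when $d(x,y)\le r_n$. Thus
\begin{equation}\label{Gbound}
G(x)\lesssim\sum_{y:\ d(x,y)\le C\varphi_1(f(y))}q^{-d(x,y)}f(y).
\end{equation}

Let $E$ be a nonempty finite subset of $\{G>1\}$. By (h2),
\[
\sum_{z\in E}\sum_{r\in\N}\frac{\#\{x\in E:\ d(z,x)\le r\}}{(1+r)^{a+2}\,q^{r/2}}\lesssim\#E .
\]
So there is a set $F\subset E$ with $\#F\ge\#E/2$ such that
\begin{equation}\label{verysparse}
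\#\{x\in F:\ d(z,x)\le r\}\lesssim(1+r)^{a+2}\,q^{r/2},\qquad z\in F,\ r\in\N .
\end{equation}
Define the nondecreasing function
\[
\Psi(\rho)=\sup\Big\{\sum_{x\in F}q^{-d(y,x)}:\ d(y,F)\le\rho\Big\}.
\]

\begin{lemma}\label{iter}
For each $s\ge1$ one has $\Psi\lesssim\varphi_s$, with a constant independent of $F$.
\end{lemma}

\begin{proof}
Let $d(y,F)=\rho$. The points of $F$ at distance $\rho+t$ from $y$ lie within distance $2\rho+t$ of one point of $F$. By \eqref{verysparse}, their contribution to $\sum_{x\in F}q^{-d(y,x)}$ is $\lesssim(1+\rho+t)^{a+2}q^{-t/2}$. The sum of this over $t>W$ is bounded if $W=C\varphi_1(\rho)$ with $C$ large. Each $t\le W$ gives a bounded contribution since $V(r)\lesssim q^r$. This proves the case $s=1$.

If $x\in F$ and $d(y,x)\le\rho+W$, a geodesic from $y$ to $x$ contains a point $y'$ with $d(y,y')=\rho$. Then $d(y',F)\le W$ and $q^{-d(y,x)}=q^{-\rho}q^{-d(y',x)}$. There are at most $V(\rho)\lesssim q^\rho$ possible points $y'$, so
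\[
\Psi(\rho)\lesssim1+\Psi(C\varphi_1(\rho)).
\]
Since $\varphi_s(Ct)\lesssim\varphi_s(t)$, the lemma follows by induction.
\end{proof}

Summing \eqref{Gbound} over $x\in F$, we obtain
\[
\#E\le2\sum_{x\in F}G(x)\lesssim\sum_yf(y)\,\Psi\big(C\varphi_1(f(y))\big)\lesssim\sum_yf(y)\,\varphi_s(f(y)).
\]
Together with Proposition \ref{outer} and a rescaling of $f$, this proves Theorem \ref{thm:pure}.

\section{A counterexample below $L\log\log L$}\label{s:counter}

We turn to the necessity part of Theorem \ref{thm:sharp}. In this section, logarithms are to the base $3$.

Let $\Gamma=\mathbb F_2\times\Z^3$, with points $x=(g,\xi)$. Write $|g|$ for the standard word length in $\mathbb F_2$ and $|\xi|$ for the maximum norm. Then $\|x\|=\max(|g|,|\xi|)$ is a word length on $\Gamma$. We shall change it by a logarithmic amount. The aim is that each of many successive balls have a fixed proportion of its points over the same sphere of $\mathbb F_2$, but in different parts of $\Z^3$.

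For integers $j\ge4$ and $j\le b\le2j$, let
\[
n_j=3^{6j},\qquad \xi_{j,b}=\big(10(b-j)3^{5j},0,0\big),\qquad
P_{j,b}=\{\xi:\ |\xi-\xi_{j,b}|\le3^{6j-b}\}.
\]
Then $\#P_{j,b}\simeq n_j^3\,3^{-3b}$. Since $10j+1\le3^j$, we have $|\xi|\le n_j$ on $P_{j,b}$. Define
\begin{align*}
\delta_{j,b}(x)&=\max\Big\{\big||g|-n_j\big|,\ \operatorname{dist}\big(\xi,\,P_{j,b}\cup(-P_{j,b})\big)\Big\},\\
\beta(x)&=\max_{j,b}\Big(3b-2\log\big(1+\delta_{j,b}(x)\big)\Big)_+ .
\end{align*}
If the term with indices $j,b$ is positive, then
\begin{equation}\label{supp}
\delta_{j,b}(x)<3^{3j}=\sqrt{n_j},\qquad\text{and so}\qquad n_j/2\le|g|\le2n_j .
\end{equation}
The maximum is thus attained. As $3b\le\log n_j$, we also get
\begin{equation}\label{betasize}
0\le\beta(x)\le1+\log(1+\|x\|).
\end{equation}
Moreover, $\delta_{j,b}(xy)\le\delta_{j,b}(x)+\|y\|$, which implies
\begin{equation}\label{betalip}
\beta(xy)\ge\beta(x)-2\log(1+\|y\|).
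\end{equation}
We set $\ell(\id)=0$ and
\[
\ell(x)=\|x\|+3\log(1+\|x\|)-\beta(x)+4,\qquad x\ne\id .
\]

\begin{lemma}\label{islength}
The function $\ell$ is a length function with the property of rapid decay. In particular, it satisfies {\rm(h2)}.
\end{lemma}

\begin{proof}
Clearly $\ell(x^{-1})=\ell(x)$. By \eqref{betasize},
\begin{equation}\label{lower}
\ell(y)\ge\|y\|+2\log(1+\|y\|)+3,\qquad y\ne\id,
\end{equation}
so the balls are finite. To prove that $\ell(xy)\le\ell(x)+\ell(y)$, we may assume that none of $x$, $y$, $xy$ is $\id$. Passing to inverses if necessary, we may also assume $\|y\|\le\|x\|$. Then $\log(1+\|xy\|)\le\log(1+\|x\|)+1$. Using \eqref{betalip} and \eqref{lower}, we find
\[
\ell(xy)\le\ell(x)+\|y\|+3+2\log(1+\|y\|)\le\ell(x)+\ell(y).
\]
The group $\mathbb F_2\times\Z^3$ has rapid decay for its word lengths \cite{H,J}. Since $\ell\ge\|\cdot\|$, the same is true for $\ell$.
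\end{proof}

\begin{lemma}\label{growth}
One has $V(r)\simeq3^r$ for $r\ge0$.
\end{lemma}

\begin{proof}
The number of points with $\|x\|\le n$ is comparable to $(1+n)^33^n$. If $\beta$ were replaced by $0$, the balls would thus have $\simeq3^r$ points. This gives the lower bound, and also the upper bound for the points with $\beta(x)=0$.

To a point with $\beta(x)>0$ we associate indices $j,b$ attaining the maximum, and the integer $i=|g|-n_j$. By \eqref{supp}, $|i|<\sqrt{n_j}$ and $\|x\|\ge n_j/2$. Since $\delta_{j,b}(x)\ge|i|$,
\[
\ell(x)\ge t(j,i,b):=n_j+i+3\log n_j-3b+2\log(1+|i|).
\]
Here $n_j/2\le t(j,i,b)\le2n_j$. Further, $\xi$ is within distance $3^{3j}\le3^{6j-b}$ of $\pm P_{j,b}$. The number of points associated with a given triple is therefore at most a constant times
\[
3^{n_j+i}\,n_j^3\,3^{-3b}=3^{t(j,i,b)}\,(1+|i|)^{-2}.
\]

We sum this over the triples with $t(j,i,b)\le r$. For fixed $j$ and $i$, the sum in $b$ is geometric, and it is $\lesssim\min(3^r,3^{2n_j})(1+|i|)^{-2}$. Summing next in $i$, we are left with
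\[
\sum_{j:\ n_j\le2r}\min(3^r,3^{2n_j})\lesssim3^r,
\]
where we used that at most one $n_j$ lies in $[r/2,2r]$.
\end{proof}

In particular, (h1) holds. Spherical shells of a large fixed width have $\simeq3^r$ points, so the assumptions of \cite{FN} are satisfied as well.

Now fix $j$. Our test function $f$ is the indicator function of $\{\id\}\times Q$, where $Q=\{\xi:|\xi|\le2\cdot3^{5j}\}$. For $j\le b\le2j$, let
\[
E_b=\{(g,\xi):\ |g|=n_j,\ |\xi+\xi_{j,b}|\le3^{5j}\}.
\]
These $j+1$ sets are pairwise disjoint, and $\#E_b\simeq3^{n_j}\,\#Q$.

Let $x=(g,\xi)\in E_b$, and consider the points $y=(g^{-1},\eta)$ with $\eta\in P_{j,b}$. For each of them, $xy=(\id,\xi+\eta)$ and $|\xi+\eta|\le2\cdot3^{5j}$, so that $f(xy)=1$. Also $\|y\|=n_j$ and $\beta(y)\ge3b$, whence
\[
\ell(y)\le R_b:=n_j+3\log(1+n_j)-3b+4 .
\]
Lemma \ref{growth} shows that $V(R_b)\simeq3^{n_j}\,n_j^3\,3^{-3b}\simeq3^{n_j}\,\#P_{j,b}$. Consequently,
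\[
Mf(x)\ge\frac{\#P_{j,b}}{V(R_b)}>\lambda_j:=c\,3^{-n_j},\qquad x\in E_b,
\]
with $c$ independent of $j$ and $b$. Taking the union of the sets $E_b$, we arrive at
\[
\#\{Mf>\lambda_j\}\gtrsim j\,\frac{\#Q}{\lambda_j}.
\]

If \eqref{weak} holds, this forces $\varphi(1/\lambda_j)\gtrsim j$. But $\log\log(1/\lambda_{j+1})\simeq j$ for large $j$, and $\varphi$ is nondecreasing. It follows that $\varphi(t)\gtrsim\log\log t$ for all large $t$, which ends the proof of Theorem \ref{thm:sharp}.

\end{document}
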